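\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mm}{\mathrm}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}{\bar\rho}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newdefinition{rem}{Remark}[section]
\numberwithin{equation}{section}
\journal{\quad}

\begin{document}
\begin{frontmatter}
\title{Schwarzschild's Criterion in Compressible Viscous Flows\\ with Heat Conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rest state of a viscous, heat-conducting ideal gas under gravity, governed by the full Navier--Stokes--Fourier equations with no-slip walls at prescribed temperatures. No smallness is imposed on the contrasts of temperature and density. For a horizontally periodic layer and adiabatic exponent $1<\gamma\le2$, we prove that Schwarzschild's criterion decides nonlinear stability when the dissipation is weak, or equivalently when the pressure is high. A subadiabatic state is then exponentially stable, and a superadiabatic state is unstable in the sense of Hadamard. The instability holds in every smooth bounded container as well. We also show that the restriction on the dissipation cannot be removed from the stability statement: for every $\gamma>1$ there are plane layers heated from \emph{above} which are nonlinearly unstable. Thus the stability of a layer heated from above, a problem pointed out by Guidoboni and Padula, holds at high pressure but fails in general.
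\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:1}

A gas at rest under gravity is expected to overturn when its temperature falls too quickly with height. In 1906 Schwarzschild \cite{Sch} located the threshold by comparing a displaced parcel with its new surroundings: the gas should be stable if the temperature decreases more slowly than at the adiabatic rate, and unstable if it decreases faster. The argument ignores viscosity and heat conduction. For the linearized adiabatic equations it was justified in \cite{Leb,KK,Ros}.

With viscosity and heat conduction, the question is well understood in the Boussinesq approximation \cite{Cha,Jos,GH}. There the linearized operator is self-adjoint, and a layer heated from above is stable for all values of the parameters. A deep layer of gas must instead be described by the Navier--Stokes--Fourier (NSF) equations. Their linear stability has been studied by approximate and numerical methods \cite{Jef,Sp65,GMSW}, and by a computer-assisted proof \cite{AN}. Nonlinear stability is known near constant states \cite{MN} and below an explicit Rayleigh number \cite{Pad,CP}. Feireisl, Lu and Sun \cite{FLS} obtained the convergence of all weak solutions when gravity and the temperature difference are small. Nishida, Padula and Teramoto \cite{NPT1,NPT2} constructed convective solutions near the Boussinesq limit. For large data the existence of attractors is known \cite{FS}, but this does not decide the stability of the rest state.

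The works closest to ours concern a viscous gas with zero heat conductivity. Guidoboni and Padula \cite{GP} observed that no proof was available even for the stability of a compressible layer heated from above. Neglecting conduction, they proved linear stability for such a layer, and for a subadiabatic layer heated from below. Also without conduction, Jiang \cite{Jia} proved that Schwarzschild's instability condition implies nonlinear instability in any smooth bounded domain, and remarked that the known derivations of the criterion do not apply to the NSF equations. His construction of a growing mode rests on a variational structure that is lost when the gas conducts heat.

This loss has a physical meaning. Conduction along a temperature gradient can feed energy into oscillations, as was found by formal and numerical calculations for atmospheres heated from below \cite{Sp64,Jon}. In this article we prove Schwarzschild's criterion for the nonlinear NSF equations with weak dissipation. We also prove that, for other values of the dissipation, conduction can destabilize a layer heated from above.

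\subsection{Rayleigh--B\'enard problem}

Let $\gamma>1$, $c=1/(\gamma-1)$ and $c_p=c+1=\gamma c$. We measure the temperature $\vartheta$ in units in which the pressure is $\rho\vartheta$. The NSF equations read
\begin{equation}\label{nsf}
\left\{\begin{array}{l}
\rho_t+\dv(\rho v)=0,\\[1mm]
\rho(v_t+v\cdot\nabla v)+\nabla(\rho\vartheta)=\ve\mathcal Lv-g\rho e_3,\\[1mm]
c\rho(\vartheta_t+v\cdot\nabla\vartheta)+\rho\vartheta\dv v=\ve\kappa\Delta\vartheta+\ve\Phi(\nabla v),
\end{array}\right.
\end{equation}
where
\[
\mathcal L=\mu\Delta+\mu_0\nabla\dv,\qquad
\Phi(\nabla v)=\frac\mu2|\nabla v+\nabla v^{\mm T}|^2+(\mu_0-\mu)(\dv v)^2 .
\]
The constants satisfy $g,\mu,\kappa>0$ and $\mu_0\ge\mu/3$, and $\ve>0$ measures the dissipation. Division by $\ve$ shows that $(\rho/\ve,v,\vartheta)$ solves the equations with coefficients $\mu,\mu_0,\kappa$. Hence small $\ve$ also describes a fixed gas at high pressure.

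The domain $\Omega$ is either the \emph{periodic layer}
\[
(\mathbb R/2\pi L_1\mathbb Z)\times(\mathbb R/2\pi L_2\mathbb Z)\times(0,h),
\]
or a smooth bounded domain in $\mathbb R^2\times(0,h)$. A \emph{rest state} is a triple $(\br,0,\Theta)$ of functions of $x_3\in[0,h]$ with
\begin{equation}\label{rest}
\Theta=\Theta_0+\beta x_3>0,\qquad P:=\br\,\Theta>0,\qquad \partial_3P=-g\br .
\end{equation}
The boundary conditions are
\begin{equation}\label{bc}
v=0,\qquad\vartheta=\Theta\qquad\mbox{on }\partial\Omega .
\end{equation}
We put
\[
s=g+c_p\beta,\qquad N^2=\frac{gs}{c_p\Theta}.
\]
The rest state is \emph{subadiabatic} if $s>0$, and \emph{superadiabatic} if $s<0$. The latter is Schwarzschild's instability condition. Every state heated from above ($\beta>0$) is subadiabatic.

We write $(\varrho,u,\theta)=(\rho-\br,v,\vartheta-\Theta)$ for the perturbation. The resolvent problem for the linearized equations is
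\begin{equation}\label{lin}
\left\{\begin{array}{l}
\lambda\varrho+\dv(\br u)=0,\qquad\int_\Omega\varrho=0,\\[1mm]
\lambda\br u+\nabla p+g\varrho e_3=\ve\mathcal Lu+f_1,\qquad p:=\Theta\varrho+\br\theta,\\[1mm]
c\br(\lambda\theta+\beta u_3)+P\dv u=\ve\kappa\Delta\theta+f_2,
\end{array}\right.
\end{equation}
with $\varrho\in L^2$, $W:=(u,\theta)\in H^1_0$ and $f:=(f_1,f_2)\in L^2$. We call $\lambda$ an \emph{eigenvalue} if \eqref{lin} has a nonzero solution with $f=0$.

\subsection{Main results}

Throughout, $\|\cdot\|$ is the $L^2$-norm, $z^*$ is the complex conjugate of $z$, and integrals are over $\Omega$ unless otherwise indicated. Fix $q>5$ and let
\[
\mathbf Y=\Big\{(\varrho,W)\in W^{1,q}\times W^{2-2/q,q}\ \Big|\ \int\varrho=0,\ W|_{\partial\Omega}=0\Big\}.
\]
A \emph{strong solution} of \eqref{nsf}, \eqref{bc} is one with $\varrho\in C_tW^{1,q}$ and $W\in L^q_tW^{2,q}\cap W^{1,q}_tL^q$ locally in time.

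The rest state is \emph{exponentially stable} if there are $a,C>0$ such that every sufficiently small initial perturbation in $\mathbf Y$ generates a unique global strong solution, and
\[
\|(\varrho,W)(t)\|_{\mathbf Y}\le Ce^{-at}\|(\varrho,W)(0)\|_{\mathbf Y}.
\]
It is \emph{unstable in the Hadamard sense} if there are $m_0,\Lambda,C>0$ such that for every small $\delta>0$ some strong solution satisfies
\[
\|(\varrho,W)(0)\|_{\mathbf Y}\le\delta,\qquad\|u_3(T^\delta)\|\ge m_0,\qquad T^\delta=\Lambda^{-1}\ln(C/\delta).
\]

\begin{thm}\label{thm:1}
Let $\Omega$ be the periodic layer, let $1<\gamma\le2$, and let $(\br,0,\Theta)$ be any rest state with $s\ne0$. There is $\ve_0>0$ such that, for $0<\ve<\ve_0$, the rest state is exponentially stable if $s>0$, and unstable in the Hadamard sense if $s<0$.
\end{thm}

The instability does not depend on the geometry.

\begin{thm}\label{thm:2}
Let $\gamma>1$ and $s<0$, and let $\Omega$ be a smooth bounded domain or the periodic layer. Then the rest state is unstable in the Hadamard sense for all sufficiently small $\ve$. Moreover, for every $x^0\in\Omega$, the distance from $\sqrt{-N^2(x^0_3)}$ to the set of eigenvalues tends to zero as $\ve\to0$.
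\end{thm}

The stability, on the other hand, does not extend to all $\ve$.

\begin{thm}\label{thm:3}
Let $\Omega$ be the periodic layer, let $\gamma>1$, and let $\beta>2g$, so that the layer is heated from above. Suppose that $\Theta(h)/\Theta(0)$ exceeds a constant depending only on $\gamma$ and $g/\beta$. Then there is $\sigma_0>0$ with the following property. If $(\mu+\mu_0)/\kappa<\sigma_0$, then for all $\ve$ in a nonempty open interval there is a nonreal eigenvalue with positive real part, and the rest state is unstable in the Hadamard sense.
\end{thm}

\begin{rem}
The range $\gamma\le2$ includes monatomic and all polyatomic gases, and is used only in Lemma \ref{lem:col}. The number $\ve_0$ is obtained by compactness and depends on the gas, the rest state and the periods. The constants in the definition of stability may depend on $\ve$. We do not decide the borderline case $s=0$.
\end{rem}

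\begin{rem}
The growing mode in Theorem \ref{thm:3} is a vertical sound wave, so the theorem also applies to the one-dimensional equations. Our proof needs a very large temperature ratio and a small Prandtl number. It rules out a stability theorem for all parameters, but is not a prediction for laboratory conditions.
\end{rem}

We now outline the proofs. The linearized problem has two natural energy identities, and each contains a term of indefinite sign proportional to $\beta$. To prove stability we sort hypothetical neutral or growing modes by their horizontal phase speed. For slow modes, the horizontal momentum equation produces a cancellation in the second identity. For the other modes, the first identity gives an $H^1$-bound uniform in $\ve$. These modes therefore have no boundary layer, and their adiabatic limits satisfy too many boundary conditions. This step is related to the damping of sound by no-slip walls in \cite{DGLM}.

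What remains is the slow thermal relaxation of a hydrostatic column. This problem is not self-adjoint and contains no small parameter. We prove its stability for every subadiabatic profile by constructing explicit multipliers.

For $s<0$ it is easy to write down approximate growing modes, but without self-adjointness they need not be close to true ones. We prove a resolvent bound valid down to distance $\ve^{1/5}$ from the real axis, and combine it with a determinant estimate and the maximum principle. This way of passing from quasimodes to spectrum follows Tang and Zworski \cite{TZ}. Theorem \ref{thm:3} is proved by perturbing isothermal sound waves and evaluating the work done on them by conduction, as in the theory of stellar pulsation.

Section \ref{sec:2} contains the linear energy estimates. Sections \ref{sec:3} and \ref{sec:4} treat linear stability and linear instability. In Section \ref{sec:5} we pass to the nonlinear equations.

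\section{Linear energy estimates}\label{sec:2}

In Sections \ref{sec:2}--\ref{sec:4} the constants $C,c_0>0$ are independent of $\ve$. For a solution of \eqref{lin} we define the entropy perturbation and the heating by
\[
S=\frac{c\theta}\Theta-\frac\varrho\br=\frac{c_p\theta}\Theta-\frac pP,\qquad Q=\ve\kappa\Delta\theta+f_2 .
\]
Since $\Theta\partial_3\br=-(g+\beta)\br$ and $\varrho/\br=p/(\gamma P)-S/c_p$, the equations \eqref{lin} become
\begin{align}
&\lambda\br u+\nabla p+\frac{gp}{\gamma\Theta}e_3-\frac{g\br}{c_p}Se_3=\ve\mathcal Lu+f_1,\label{M}\\
&\frac{\lambda p}{\gamma P}+\dv u-\frac{gu_3}{\gamma\Theta}=\frac Q{c_pP},\label{P}\\
&\lambda PS+s\br u_3=Q.\label{S}
\end{align}
In particular $Q\in L^2$. We shall use the quantities
\begin{gather*}
K=\int\br|u|^2,\qquad\Pi=\int\frac{|p|^2}{\gamma P},\qquad\Sigma=\int\frac{P|S|^2}{c_p},\\
D=\int(\mu|\nabla u|^2+\mu_0|\dv u|^2),\qquad H=\kappa\int\Theta|\nabla(\theta/\Theta)|^2 .
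\end{gather*}
The sum $K+\Pi+\Sigma$ is equivalent to $\|(\varrho,W)\|^2$. By Poincar\'e's inequality, $D+H$ is equivalent to $\|\nabla W\|^2$. Because $\Theta$ is affine,
\begin{equation}\label{H}
\re\int\kappa\Delta\theta^*\,\frac\theta\Theta=-H,\qquad
\Big|\im\int\Delta\theta^*\,\frac\theta\Theta\Big|\le C\|\theta\|\|\nabla\theta\| .
\end{equation}

\begin{lem}\label{lem:id}
Every solution of \eqref{lin} satisfies
\begin{equation}\label{E1}
\re\lambda\,(K+\Pi+\Sigma)+\ve(D+H)=\re\int\Big(-\beta\br Su_3^*+f_1\cdot u^*+\frac{f_2^*\theta}\Theta\Big).
\end{equation}
If $s\ne0$, it also satisfies
\begin{equation}\label{E2}
\lambda K+\lambda^*\Big(\Pi+\frac gs\Sigma\Big)+\ve D=\int f_1\cdot u^*+\frac1s\int Q^*\Big(\frac{g\theta}\Theta+\frac{\beta p}P\Big).
\end{equation}
\end{lem}

\begin{proof}
Multiply \eqref{M} by $u^*$, integrate by parts and use \eqref{P}. This gives
\[
\lambda K+\lambda^*\Pi+\ve D=\frac g{c_p}\int\br Su_3^*+\int\frac{Q^*p}{c_pP}+\int f_1\cdot u^* .
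\]
From \eqref{S} we get
\[
\lambda^*\Sigma=-\frac s{c_p}\int\br Su_3^*+\int\frac{Q^*S}{c_p}.
\]
The real part of the sum is \eqref{E1}. Adding $g/s$ times the second identity to the first gives \eqref{E2}.
\end{proof}

We recall two facts on bounded Lipschitz domains \cite[Section III.3]{Gal}. In the layer we apply them to a period cell. The first is Ne\v cas' inequality: the $L^2$-distance from $\phi$ to the constants is at most $C\|\nabla\phi\|_{H^{-1}}$. The second concerns Bogovskii's operator. To $G\in L^2$ with mean zero it assigns $w\in H^1_0$ with $\dv w=G$ and $\|\nabla w\|\le C\|G\|$. If in addition $G=\dv G_1$, where $G_1\in L^2$ has zero normal trace, then $\|w\|\le C\|G_1\|$.

\begin{lem}\label{lem:est}
Let $\re\lambda\ge0$, $|\lambda|\le M$ and $\ve\le1$. For a solution of \eqref{lin} put $m=\|W\|+\|f\|$. Then, with $C$ depending on $M$,
\begin{gather}
\|\varrho\|+\|\dv u\|+\sqrt\ve\|\nabla W\|+\ve\|\Delta\theta\|\le Cm,\label{basic}\\
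\Big|\int\ve\Delta\theta^*\,\frac pP\Big|\le C\ve^{1/4}m^2 .\label{pair}
\end{gather}
Along any sequence of such solutions with $\ve\to0$ and $m$ bounded, $p$ is precompact in $L^2$.
\end{lem}

\begin{proof}
We have $\nabla p+g\varrho e_3=P\nabla(\varrho/\br)+\nabla(\br\theta)$. Hence the momentum equation, Ne\v cas' inequality and $\int\varrho=0$ give $\|\varrho\|\le C(m+\ve\|\nabla u\|)$. By \eqref{E1}, $\ve\|\nabla W\|^2\le Cm(m+\|\varrho\|)$. These two inequalities bound the first and third terms of \eqref{basic}. The other two terms are then bounded by the equations.

Next, $\nabla p$ is the sum of a function bounded in $L^2$ and of $\ve\mathcal Lu$, which tends to zero in $H^{-1}$. So $\nabla p$ is precompact in $H^{-1}$, and $p$ is precompact in $L^2$.

To prove \eqref{pair}, put $G=\ve\Delta\theta/P$, so that $\|G\|\le Cm$ and $\|G\|_{H^{-1}}\le C\sqrt\ve\,m$. Let $\chi$ be a cutoff which vanishes on the boundary, equals $1$ at distance greater than $\sqrt\ve$ from it, and satisfies $|\nabla\chi|\le C/\sqrt\ve$. The $L^2$-norm of $\phi\in H^1$ over this boundary strip is at most $C\ve^{1/4}\|\phi\|_{H^1}$. Therefore
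\[
\Big|\int G\phi\Big|\le\|G\|\|(1-\chi)\phi\|+\|G\|_{H^{-1}}\|\chi\phi\|_{H^1}\le C\ve^{1/4}m\|\phi\|_{H^1}.
\]
Thus the mean $G_0$ of $G$ is $O(\ve^{1/4}m)$, and the solution of the homogeneous Neumann problem for $\Delta\psi=G-G_0$ satisfies $\|\nabla\psi\|\le C\ve^{1/4}m$. Bogovskii's operator now gives $w\in H^1_0$ with
\[
\dv w=G-G_0,\qquad\|\nabla w\|\le Cm,\qquad\|w\|\le C\ve^{1/4}m .
\]
Testing the momentum equation with $w^*$, we obtain
\[
\Big|\int p\dv w^*\Big|\le Cm\|w\|+C\ve\|\nabla u\|\|\nabla w\|\le C\ve^{1/4}m^2,
\]
and \eqref{pair} follows.
\end{proof}

Note that an eigenfunction with $\re\lambda\ge0$ must have $u_3\not\equiv0$. Otherwise \eqref{E1} gives $W=0$, and then $\varrho=0$ by the first step of the last proof.

\section{Linear stability}\label{sec:3}

The purpose of this section is to prove the following result.

\begin{pro}\label{pro:stab}
Let $\Omega$ be the periodic layer, $1<\gamma\le2$ and $s>0$. For sufficiently small $\ve$ there is no eigenvalue with $\re\lambda\ge0$.
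\end{pro}

If $\beta=0$, this is immediate from \eqref{E1}. We assume from now on that $\beta\ne0$.

\subsection{The hydrostatic column}

Consider functions $\xi,\theta\in H^1_0(0,h)$, where $\xi$ is a vertical displacement. Set $\varrho=-\partial_3(\br\xi)$ and define $p$ and $S$ as before. Let $\Theta_1$ be the maximum of $\Theta$, and let $P_1$ be the value of $P$ where it is attained. We use the variable $y=\Theta/\Theta_1\in(y_0,1)$, in terms of which
\[
P=P_1y^{-b},\qquad b=g/\beta .
\]
The condition $s>0$ means that $b>0$ or $b<-c_p$. Put
\[
\hat\xi=\frac{\beta\xi}{\Theta_1}=:y\zeta,\quad\hat\theta=\frac\theta{\Theta_1},\quad
\tau=\frac{\theta+\beta\xi}\Theta,\quad d=\frac{p-g\br\xi}{P_1},\quad\mathcal S=\frac{PS+s\br\xi}{P_1}.
\]
We have $p-g\br\xi=P(\tau-\partial_3\xi)$. With a prime denoting $\mm d/\mm dy$, it follows that
\begin{equation}\label{col1}
\hat\theta=y\tau-\hat\xi,\qquad\hat\xi'=\tau-y^bd,\qquad\mathcal S=c_py^{-b}\tau-d,
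\end{equation}
and hence
\begin{equation}\label{col2}
\hat\theta=y^2\zeta'+y^{1+b}d,\qquad\mathcal S=c_py^{-b}(y\zeta)'+cd .
\end{equation}
The functions $\hat\xi,\zeta,\hat\theta,\tau$ vanish at $y_0$ and at $1$.

\begin{lem}\label{lem:col}
Let $\gamma\le2$, $s>0$ and $\re\lambda\ge0$. If
\begin{equation}\label{col}
\partial_3p+g\varrho=0,\qquad\lambda(PS+s\br\xi)=\kappa\partial_3^2\theta,
\end{equation}
then $\theta=0$.
\end{lem}

\begin{proof}
In this proof integrals are over $(y_0,1)$ unless otherwise indicated. Note that $c\ge1$. The first equation says that $d$ is constant. After $\lambda$ is multiplied by a positive constant, the second reads $\hat\theta''=\lambda\mathcal S$.

Suppose that $\theta\not\equiv0$. Then $\lambda\neq0$. We shall find $Z\in H^1_0(y_0,1)$ such that
\begin{equation}\label{mult}
\int\hat\theta'Z'^*\ \mbox{ is real and nonnegative},\qquad\re\int\mathcal SZ^*>0 .
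\end{equation}
Since $\lambda\int\mathcal SZ^*=-\int\hat\theta'Z'^*$ and $\lambda\ne0$, this gives $\re\lambda<0$, a contradiction.

\emph{Case 1: $b\ge2$ or $b<-c_p$.} Take $Z=\hat\theta$, so that the first condition holds. Put
\[
A=\int y^{3-b}|\zeta'|^2,\qquad B=|d|^2\int y^{1+b}.
\]
These are not both zero. Using \eqref{col2} and $\int y(y\zeta)'=\frac12\int y^2\zeta'$, we find
\[
\re\int\mathcal S\hat\theta^*=c_pA+c_p\frac{b-2}2\int y^{1-b}|\zeta|^2+\frac{3c+1}2\re\Big(d^*\int y^2\zeta'\Big)+cB .
\]
Here $|d\int y^2\zeta'|\le\sqrt{AB}$. If $b\ge2$, we drop the second term. If $b<-c_p$, we use Hardy's inequality $A\ge\frac{(2-b)^2}4\int y^{1-b}|\zeta|^2$. In both cases
\[
\re\int\mathcal S\hat\theta^*\ge c_p\sigma A-\frac{3c+1}2\sqrt{AB}+cB,
\]
where $\sigma=1$ or $\sigma=|b|/(|b|+2)$, respectively. In particular $\sigma>(c+1)/(c+3)$. The right-hand side is positive because
\[
16c(c+1)^2-(3c+1)^2(c+3)=(c-1)(7c^2+6c+3)\ge0 .
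\]

\emph{Case 2: $0<b<2$.} Take $Z=\tau-d\,r$, where $r$ is a real function, chosen below, with
\begin{equation}\label{r}
r(y_0)=r(1)=0,\qquad yr'=k_1y-y^b+k_2,\qquad k_1\ge0,\quad k_2\in\mathbb R .
\end{equation}
Let $F=\hat\theta'=y\tau'+y^bd$, $L=\int y^{-1}$ and $I=\int y^{b-1}$. Then
\[
\int F=0,\qquad\int\frac Fy=d\,I,\qquad yZ'=F-d(k_1y+k_2).
\]
Moreover $\int r'=0$ gives $I=k_1(1-y_0)+k_2L\ge k_2L$. By the Cauchy--Schwarz inequality,
\[
\int FZ'^*=\int\frac{|F|^2}y-k_2I|d|^2\ge\Big(\frac IL-k_2\Big)I|d|^2\ge0 .
\]
This is the first condition in \eqref{mult}.

For the second, let $\langle\cdot\rangle$ denote the average over $(y_0,1)$ with respect to $y^b\mm dy$. Write $\hat\xi'=y^bw$ and $r=y^b\phi$. Then $\langle w\rangle=0$, $\tau=y^b(d+w)$ and $\mathcal S=cd+c_pw$. Since $c_p\le2c$,
\begin{align*}
\frac{\re\int\mathcal SZ^*}{\int y^b}&=c|d|^2(1-\langle\phi\rangle)-c_p\re\big(d^*\langle w\phi\rangle\big)+c_p\langle|w|^2\rangle\\
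&\ge\frac c2|d|^2\big(2-\langle\phi^2+2\phi\rangle\big)+c_p\langle|w-d\phi/2|^2\rangle .
\end{align*}
As $d$ and $w$ are not both zero, it remains to find $r$ satisfying \eqref{r} and
\begin{equation}\label{goal}
\langle\phi^2+2\phi\rangle<2 .
\end{equation}
We shall use that the average of a nonincreasing function over $(y_0,1)$ is at most its average over $(0,1)$.

If $0<b\le1$, take
\[
r(y)=\int_y^1\frac{k_1(1-x)-(1-x^b)}x\,\mm dx,
\]
with $k_1\in(0,1]$ determined by $r(y_0)=0$. The ratio $(1-x^b)/(1-x)$ is nonincreasing, so $r$ first increases and then decreases. Therefore
\[
0\le r\le r_1:=\frac{1-y^b}b-(1-y)=\int_y^1(x^{b-1}-1)\,\mm dx .
\]
The function $y^{-b}r_1$ is nonincreasing, and a direct integration gives
\[
\langle\phi^2+2\phi\rangle\le(1+b)\int_0^1(y^{-b}r_1^2+2r_1)\,\mm dy=2-b-\frac{1+b}{(2-b)(3-b)}<2 .
\]

If $1<b<2$, take $r=(\ell-y^b)/b$, where $\ell$ is the affine function that agrees with $y^b$ at $y_0$ and $1$. Then \eqref{r} holds with $k_2=0$. Since $y^b\le\ell\le y$, we have $0\le\phi\le y^{1-b}-1$. Hence
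\[
\langle\phi^2+2\phi\rangle\le(1+b)\int_0^1y^{2-b}\,\mm dy-1=\frac{2(b-1)}{3-b}<2 .
\]
This proves \eqref{goal} and the lemma.
\end{proof}

\subsection{Two estimates for eigenfunctions}

In this subsection $f=0$, $s>0$ and $\re\lambda\ge0$.

\begin{lem}\label{lem:fast}
Every eigenfunction satisfies $|\lambda|\,\|\nabla W\|\le C\|\nabla u_3\|$. In particular $|\lambda|\le C$.
\end{lem}

\begin{proof}
We may assume $\lambda\ne0$. Put
\[
\xi=\frac{u_3}\lambda,\qquad I=\int\frac{Q\xi^*}\Theta,\qquad\Xi=\int\frac{\br|\xi|^2}\Theta .
\]
Since $\xi\in H^1_0$, we have $|I|\le C\ve\|\nabla\theta\|\|\nabla\xi\|$. By \eqref{S}, $S=Q/(\lambda P)-s\xi/\Theta$, and so
\[
c_p\Sigma\ge s^2\Xi-2s\re(I/\lambda),\qquad\int\br Su_3^*=\lambda^*(I/\lambda-s\Xi).
\]
It follows that
\[
\re\lambda\,\Sigma+\beta\re\int\br Su_3^*\ge\re\lambda\,\frac{gs}{c_p}\,\Xi-C|I|\ge-C|I| .
\]
Now \eqref{E1} gives $\ve\|\nabla W\|^2\le C\ve\|\nabla\theta\|\|\nabla\xi\|$, which is the assertion.
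\end{proof}

Each horizontal Fourier component of an eigenfunction is again a solution. We may thus assume that the dependence on $x_h=(x_1,x_2)$ is through a factor $e^{ik\cdot x_h}$, with $k\in L_1^{-1}\mathbb Z\times L_2^{-1}\mathbb Z$. A horizontal velocity component $u_\perp$ orthogonal to $k$ satisfies $\lambda\br u_\perp=\ve\mu\Delta u_\perp$, and therefore vanishes. In particular $u_1=u_2=0$ if $k=0$. Put $w=k\cdot(u_1,u_2)/|k|$ if $k\ne0$, and $w=0$ otherwise. Then
\begin{gather}
\lambda\varrho+i|k|\br w+\partial_3(\br u_3)=0,\label{mass}\\
\lambda\br w+i|k|p=F,\qquad\|F\|_{H^{-1}}\le C\ve\|\nabla u\| .\label{hor}
\end{gather}
All norms are still taken over $\Omega$, so that the constants do not depend on $k$.

\begin{lem}\label{lem:slow}
If $k\ne0$ and $\nu:=|\lambda|/|k|\le1$, then
\begin{multline}\label{slow}
\re\lambda\,\|W\|^2+\ve\|\nabla W\|^2\\
\le C\re\lambda\,\|p\|^2+C\nu\big(\re\lambda\,\|W\|^2+\ve\|\nabla W\|^2\big)+\frac{C\ve}{|k|}\|\nabla u_3\|\|\nabla W\| .
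\end{multline}
\end{lem}

\begin{proof}
By \eqref{H}, the real part of \eqref{E2} is
\[
\re\lambda\Big(K+\Pi+\frac gs\Sigma\Big)+\ve\Big(D+\frac gsH\Big)=\frac\beta s\re\int\frac{Q^*p}P .
\]
Let $\Psi=c_p\lambda\theta+su_3\in H^1_0$. By \eqref{S}, $\br\Psi=Q+\lambda p$, and thus
\[
\re\int\frac{Q^*p}P=\re\int\frac{p\Psi^*}\Theta-\gamma\re\lambda\,\Pi .
\]
Test \eqref{hor} with $\Psi^*/\Theta$ and use $\br\Psi=Q+\lambda p$ once more. This yields
\[
\int\frac{p\Psi^*}\Theta=\frac1{i|k|}\Big(\int\frac{F\Psi^*}\Theta-\lambda\int\frac{wQ^*}\Theta\Big)+\frac{i|\lambda|^2}{|k|}\int\frac{wp^*}\Theta .
\]
The first term on the right is bounded by
\[
C\nu\ve\|\nabla W\|^2+C\ve|k|^{-1}\|\nabla u_3\|\|\nabla W\| .
\]
For the last term only the real part is needed. Testing \eqref{hor} with $w^*/\Theta$ gives
\[
\re\Big(i|k|\int\frac{wp^*}\Theta\Big)=\re\lambda\int\frac{\br|w|^2}\Theta-\re\int\frac{Fw^*}\Theta .
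\]
So that real part is at most $C\nu^2(\re\lambda\,\|W\|^2+\ve\|\nabla W\|^2)$ in absolute value. These bounds imply \eqref{slow}.
\end{proof}

\subsection{Proof of Proposition \ref{pro:stab}}

Suppose that along a sequence $\ve\to0$ there are eigenvalues with $\re\lambda\ge0$. Choose eigenfunctions with a single wave vector $k$ and with $\|W\|=1$. We pass to subsequences without comment. By Lemma \ref{lem:fast} the eigenvalues are bounded, so Lemma \ref{lem:est} applies. One of the following two cases occurs.

\emph{Case 1: $k\ne0$ and $|\lambda|/|k|\to0$.} We first show that $p\to0$ in $L^2$. By precompactness it is enough to identify the weak limit. This limit is zero if $|k|\to\infty$. Otherwise $k$ is fixed and $\lambda\to0$. Then the weak limits satisfy $\nabla p+g\varrho e_3=0$, and since $k\ne0$ they satisfy $p=\varrho=\theta=0$.

The first two terms on the right of \eqref{slow} can now be absorbed, which gives
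\[
|k|\,\|\nabla W\|\le C\|\nabla u_3\| .
\]
Hence $k$ is bounded. So we may take $k$ fixed, and $\lambda\to0$. By \eqref{mass}, $u_3$ is bounded in $H^1$, and therefore so is $W$. Thus $W$ converges in $L^2$ to a limit of norm one. We have seen that $\theta=0$ in the limit. Since $Q\to0$ in $H^{-1}$ and $s\ne0$, equation \eqref{S} gives $u_3=0$. Then \eqref{mass} gives $w=0$. This is a contradiction.

\emph{Case 2: $|k|\le C|\lambda|$.} Again we may take $k$ fixed. We have $\lambda\ne0$, for otherwise $k=0$ and \eqref{mass} would give $u_3=0$. By \eqref{mass}, $\xi=u_3/\lambda$ is bounded in $H^1_0$. By Lemma \ref{lem:fast}, $W$ is bounded in $H^1_0$. So $(\xi,W)$ has a weak limit in $H^1_0$, and this limit satisfies $\|W\|=1$. We denote limits by the same letters and omit the factor $e^{ik\cdot x_h}$.

Suppose first that $\ve/|\lambda|\to0$. This is automatic if $k\neq0$, since $|\lambda|$ is then bounded below. Divide \eqref{S} by $\lambda$ and pass to the limit in the equations. We obtain
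\begin{gather*}
p=c_p\br\theta+s\br\xi,\qquad\varrho=(p-\br\theta)/\Theta,\\
\partial_3p=-g\varrho-\lambda^2\br\xi,\qquad\partial_3(\br\xi)=-\varrho-|k|^2\lambda^{-2}p,
\end{gather*}
where the last term is absent if $k=0$. The first line expresses $\varrho$ linearly in terms of $p$ and $\xi$. It also shows that $p\in H^1_0(0,h)$. The second line is therefore a homogeneous linear system of ordinary differential equations for $(p,\xi)$, with zero data at $x_3=0$. Hence $p=\xi=0$, and so $\theta=u_3=0$. Also $w=0$, by \eqref{hor} if $k\neq0$. This contradicts $\|W\|=1$.

In the remaining case $k=0$ and $\lambda/\ve\to\lambda_0$, with $\re\lambda_0\ge0$. Then $u=\lambda\xi e_3\to0$, so the limit has $\|\theta\|=1$. Dividing \eqref{S} by $\ve$, we see that the limit satisfies \eqref{col} with $\lambda_0$ in place of $\lambda$. This contradicts Lemma \ref{lem:col}. \hfill$\Box$

\section{Linear instability}\label{sec:4}

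\subsection{Superadiabatic states in an arbitrary container}

For $\re\lambda>0$ we eliminate $\varrho=-\dv(\br u)/\lambda$ and write \eqref{lin} as $T(\lambda)W=f$. The operator $T(\lambda):H^1_0\to H^{-1}$ is holomorphic in $\lambda$. Its quadratic form is
\[
\ve D+\ve\kappa\|\nabla\theta\|^2+\lambda^{-1}\int P|\dv u|^2+O(\|W\|\|W\|_{H^1}).
\]
Hence, locally uniformly in $\lambda$ and for $\ve\le1$,
\begin{equation}\label{gar}
\re\langle(T(\lambda)+M_\ve)W,W\rangle\ge c_0\ve\|W\|_{H^1}^2,\qquad M_\ve=C/\ve .
\end{equation}
So $T(\lambda)$ is Fredholm of index zero. Away from the eigenvalues, $R(\lambda)=T(\lambda)^{-1}$ is a holomorphic family of operators on $L^2$.

\begin{pro}\label{pro:conv}
Let $s<0$, $x^0\in\Omega$, $\lambda_0=\sqrt{-N^2(x_3^0)}$ and $0<4\sigma<\lambda_0$. For all sufficiently small $\ve$ there is an eigenvalue in the square $\mathcal Q_4$, where
\[
\mathcal Q_j=\{\lambda\in\mathbb C\ |\ |\re\lambda-\lambda_0|\le j\sigma,\ |\im\lambda|\le j\sigma\}.
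\]
\end{pro}

\begin{proof}
Suppose that $\mathcal Q_4$ contains no eigenvalue along a sequence $\ve\to0$. We consider only such $\ve$, and put $\eta=\ve^{1/5}$.

\emph{Step 1.} We claim that for small $\ve$
\begin{equation}\label{off}
\|R(\lambda)\|\le C/|\im\lambda|\qquad\mbox{if }\lambda\in\mathcal Q_4,\ |\im\lambda|\ge\eta .
\end{equation}
If not, there is a sequence of solutions with $\ve\to0$, $\|W\|=1$, $|\im\lambda|\ge\eta$ and $\|f\|=o(|\im\lambda|)$. Let $\Sigma_1=g\Sigma/|s|$. Take the imaginary part of \eqref{E2} and use \eqref{H}, \eqref{basic} and \eqref{pair}. We get
\[
|\im\lambda|\,|K+\Sigma_1-\Pi|\le C(\ve^{1/4}+\|f\|),
\]
and therefore
\begin{equation}\label{equi}
K+\Sigma_1-\Pi\to0 .
\end{equation}
Pass to a weak limit. Since $p$ converges strongly, the limit satisfies $K+\Sigma_1\le\Pi$. It solves \eqref{lin} with $\ve=0$ and $f=0$. Moreover $p\in H^1$, $\dv u\in L^2$, and $u$ has zero normal trace. So \eqref{E2} is valid for the limit, and its real part gives $K+\Pi=\Sigma_1$. Consequently $K=0$, and the equations then give $\varrho=\theta=0$. Thus $\Pi\to0$ along the sequence, and \eqref{equi} contradicts $\|W\|=1$.

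\emph{Step 2.} We claim that
\begin{equation}\label{exp}
\ln\|R(\lambda)\|\le C\ve^{-9}\qquad\mbox{on }\mathcal Q_3 .
\end{equation}
Let $\mathcal K(\lambda)=-M_\ve(T(\lambda)+M_\ve)^{-1}$, so that $(I+\mathcal K)^{-1}=I+M_\ve R$. The singular values of the embedding $H^1_0\subset L^2$ are $O(j^{-1/3})$. By \eqref{gar}, the Schatten norm of order four satisfies $\|\mathcal K\|_4\le C\ve^{-2}$.

If $z_j$ are the eigenvalues of $\mathcal K(\lambda)$, the regularized determinant is
\[
\mathcal D(\lambda)=\prod_j(1+z_j)\exp(-z_j+z_j^2/2-z_j^3/3).
\]
It is holomorphic and has no zeros in $\mathcal Q_4$. By \cite[Section XI.9]{DS}, we have $\sum|z_j|^4\le\|\mathcal K\|_4^4$ and
\begin{equation}\label{carl}
|\mathcal D|+\|\mathcal D\,(I+\mathcal K)^{-1}\|\le\exp\big(C(1+\|\mathcal K\|_4^4)\big)\le\exp(C\ve^{-8}).
\end{equation}
At $\lambda_1=\lambda_0+i\sigma$, estimate \eqref{off} gives $|1+z_j|\ge c_0\ve$. Treating $|z_j|\le1/2$ and $|z_j|>1/2$ separately, we find
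\[
\ln|\mathcal D(\lambda_1)|\ge-C|\ln\ve|\sum|z_j|^4\ge-C\ve^{-9}.
\]
Harnack's inequality for the nonnegative harmonic function $C\ve^{-8}-\ln|\mathcal D|$ extends this lower bound to $\mathcal Q_3$. Now \eqref{exp} follows from \eqref{carl}.

\emph{Step 3.} Write $\lambda=\lambda_0+t_1+it_2$. On the boundary of the rectangle $|t_1|\le3\sigma$, $|t_2|\le\eta$, the subharmonic function $\ln\|R\|$ is bounded by the harmonic function
\[
\ln\frac C\eta+2C\ve^{-9}\,\frac{\cosh(t_1/\eta)\cos(t_2/\eta)}{\cosh(3\sigma/\eta)} .
\]
The bound therefore holds inside the rectangle. Its second term tends to zero uniformly for $|t_1|\le2\sigma$. Together with \eqref{off}, this shows that $\|R(\lambda)\|\le C/|\im\lambda|$ on all of $\mathcal Q_2$.

On the circle $|\lambda-\lambda_0|=2\sigma$ we have $|(\lambda-\lambda_0)^2-4\sigma^2|=4\sigma|\im\lambda|$. The maximum principle for $((\lambda-\lambda_0)^2-4\sigma^2)R(\lambda)$ gives
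\begin{equation}\label{center}
\|R(\lambda_0)\|\le C .
\end{equation}

\emph{Step 4.} Let $0\ne\chi\in C_0^\infty(\Omega)$ be supported in a small ball around $x^0$. For large $j$ put
\[
u=P^{-1/\gamma}j^{-1}(-\partial_3,0,\partial_1)(\chi\sin jx_1),\qquad
\theta=-\frac{su_3}{c_p\lambda_0},\qquad\varrho=-\frac{\br\theta}\Theta .
\]
Then $p=0$ and $\dv u=gu_3/(\gamma\Theta)$. Substitution shows that \eqref{lin} holds with $\lambda=\lambda_0$ and
\[
f_1=\lambda_0\br u_1e_1+\lambda_0^{-1}\br(\lambda_0^2+N^2)u_3e_3-\ve\mathcal Lu,\qquad f_2=-\ve\kappa\Delta\theta .
\]
As $j\to\infty$, $\|u_1\|$ tends to zero and $\|u_3\|$ has a positive limit. Take first the ball small, then $j$ large, and then $\ve$ small. In this way $\|f\|/\|W\|$ becomes arbitrarily small, which contradicts \eqref{center}.
\end{proof}

\subsection{A layer heated from above}

\begin{pro}\label{pro:above}
Under the assumptions of Theorem \ref{thm:3}, there is a nonreal eigenvalue with positive real part for all $\ve$ in a nonempty open interval.
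\end{pro}

\begin{proof}
We look for a solution depending only on $x_3$, with $u=\lambda\xi e_3$, and use the variables of \eqref{col1}--\eqref{col2}. Now $0<b<1/2$ and $y_0=\Theta(0)/\Theta(h)$, and $d$ is no longer constant. Put
\[
z=\frac{\lambda\sqrt{\Theta_1}}\beta,\qquad\nu=\frac{\ve(\mu+\mu_0)\beta}{P_1\sqrt{\Theta_1}},\qquad\alpha=\frac{P_1\sqrt{\Theta_1}}{\ve\kappa\beta}.
\]
The equations become $z^2y^{-b}\zeta+d'=\nu z(y\zeta)''$ and $\hat\theta''=\alpha z\mathcal S$. By \eqref{col2} they are equivalent to
\begin{equation}\label{ac}
\left\{\begin{array}{l}
z^2y^{-b}\zeta-(y^{1-b}\zeta')'+(y^{-1-b}\hat\theta)'=\nu z(y\zeta)'',\\[1mm]
\hat\theta''=\alpha z\big(y^{1-b}\zeta'+c_py^{-b}\zeta+cy^{-1-b}\hat\theta\big),
\end{array}\right.
\end{equation}
with $\zeta,\hat\theta\in H^2\cap H^1_0(y_0,1)$.

\emph{Step 1: the growth rate.} For $\alpha=\nu=0$ we have the solutions $(z,\zeta,\hat\theta)=(i\omega,\zeta_0,0)$, where $\omega>0$ and $\zeta_0$ is a real eigenfunction of
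\begin{equation}\label{SL}
(y^{1-b}\zeta_0')'+\omega^2y^{-b}\zeta_0=0,\qquad\zeta_0(y_0)=\zeta_0(1)=0 .
\end{equation}
The eigenvalues of this self-adjoint problem are simple. Impose the normalization $\int_{y_0}^1y^{-b}(\zeta-\zeta_0)\zeta_0\,\mm dy=0$. The implicit function theorem then gives a smooth branch of solutions of \eqref{ac} for $(\alpha,\nu)$ near $(0,0)$.

Let $\chi=y^{1-b}\zeta_0'$, and let $\psi$ solve
\[
\psi''=\chi+c_py^{-b}\zeta_0,\qquad\psi(y_0)=\psi(1)=0 .
\]
For $\nu=0$ we have $\hat\theta=i\omega\alpha\psi+O(\alpha^2)$. Multiplying the first equation of \eqref{ac} by $\zeta_0$ and integrating, we obtain
\[
z(\alpha,0)=i\omega+\frac{\alpha\,\mathcal W}{2\int_{y_0}^1y^{-b}\zeta_0^2\,\mm dy}+O(\alpha^2),\qquad
\mathcal W=\int_{y_0}^1\frac{\psi\chi}{y^2}\,\mm dy .
\]
Suppose that $\mathcal W>0$. Then there are $0<\alpha_1<\alpha_2$ and $\nu_1>0$ such that $\re z>0$ and $\im z\neq0$ whenever $\alpha_1<\alpha<\alpha_2$ and $0<\nu<\nu_1$. Since $\alpha\nu=(\mu+\mu_0)/\kappa$, the proposition follows with $\sigma_0=\alpha_1\nu_1$. It remains to find a mode with $\mathcal W>0$ for every small $y_0$.

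\emph{Step 2: the limit $y_0=0$.} Consider the initial value problem
\begin{equation}\label{ivp}
\zeta_0'=y^{b-1}\chi,\qquad\chi'=-\omega^2y^{-b}\zeta_0,\qquad\zeta_0(y_0)=0,\quad\chi(y_0)=b .
\end{equation}
Its coefficients are integrable on $(0,1)$. So the solution depends continuously on $(y_0,\omega)\in[0,1)\times(0,\infty)$. For bounded $\omega$ it satisfies, uniformly in $y_0$,
\begin{equation}\label{unif}
|\zeta_0|\le Cy^b,\qquad|\chi-b|\le Cy .
\end{equation}
For $y_0=0$ the solution is
\[
\zeta_0=y^bG,\qquad\chi=bG+yG',\qquad G(y)=\Gamma(1+b)(\omega\sqrt y)^{-b}J_b(2\omega\sqrt y),
\]
where $J_b$ is the Bessel function. Let $2\omega$ be the $2n$-th positive zero of $J_b$. Then $G(1)=0$. Since $b<1/2$, the asymptotics of $J_b$ give
\begin{equation}\label{bes}
G'(1)=\Gamma(1+b)\omega^{1-b}J_b'(2\omega)\sim\pi^{-1/2}\Gamma(1+b)\,\omega^{1/2-b}\to+\infty
\end{equation}
as $n\to\infty$. Put $M_j=\int_0^1y^jG\,\mm dy$. Integrating $\chi'=-\omega^2G$ against $1$ and $y$, we get
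\[
\omega^2M_0=b-G'(1),\qquad\omega^2M_1=-G'(1)+(b-1)M_0 .
\]
The number
\[
\mathcal I:=\int_0^1(1-y)(\chi+c_pG)\,\mm dy=(b+c)M_0-(b+c-1)M_1
\]
therefore satisfies
\[
\omega^2\mathcal I=b(b+c)-G'(1)+(1-b)(b+c-1)M_0 .
\]
By \eqref{bes}, $M_0\to0$ and $\omega^2\mathcal I\to-\infty$. We fix $n$, depending only on $b$ and $c$, such that $\mathcal I<0$.

\emph{Step 3: small $y_0$.} For $y_0=0$, the value $\zeta_0(1)$ changes sign as $\omega$ crosses the frequency just chosen. By continuity, for every small $y_0>0$ there is a frequency for which the solution of \eqref{ivp} satisfies \eqref{SL}, and these frequencies can be taken to converge to the chosen one as $y_0\to0$. For these modes $\psi''$ is uniformly bounded by \eqref{unif}, and
\[
\psi'(y_0)=-\frac1{1-y_0}\int_{y_0}^1(1-y)\psi''\,\mm dy\to-\mathcal I>0 .
\]
Thus $\psi\chi=b\psi'(y_0)(y-y_0)+O(y^2)$, and
\[
\mathcal W=b\,\psi'(y_0)\ln(1/y_0)+O(1)\to+\infty\qquad\mbox{as }y_0\to0 .
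\]
This completes the proof.
\end{proof}

\section{Nonlinear stability and instability}\label{sec:5}

In this section $\ve$ is fixed, and constants may depend on it. We use Lagrangian coordinates and maximal regularity, an approach which for compressible fluids goes back to Solonnikov \cite{Sol}.

\begin{pro}\label{pro:nl}
If there is no eigenvalue with $\re\lambda\ge0$, the rest state is exponentially stable. If there is an eigenvalue with $\re\lambda>0$, it is unstable in the Hadamard sense.
\end{pro}

\begin{proof}
\emph{Step 1: the linear operator.} Let $W^{1,q}_\sharp$ denote the functions in $W^{1,q}$ with mean zero. Put
\[
\mathbf X_0=W^{1,q}_\sharp\times(L^q)^4,\qquad\mathbf X_1=W^{1,q}_\sharp\times(W^{2,q}\cap W^{1,q}_0)^4 .
\]
The trace space $(\mathbf X_0,\mathbf X_1)_{1-1/q,q}$ is $\mathbf Y$. Write the linearized equations as $Z_t=\mathbf LZ$, where $\mathbf L$ has domain $\mathbf X_1$.

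The Dirichlet problems for $\partial_t-\ve\br^{-1}\mathcal L$ and $\partial_t-\ve\kappa(c\br)^{-1}\Delta$ have maximal $L^q$-regularity \cite{DHP}. Once $u$ is known, the continuity equation is solved in $W^{1,q}_\sharp$ by integration in time. The remaining terms of $\mathbf L$ are bounded from $W^{1,q}_\sharp\times(W^{1,q})^4$ to $\mathbf X_0$, and so have relative bound zero. Hence $\mathbf L$ has maximal regularity on bounded intervals and generates an analytic semigroup.

Let $\Lambda$ be its spectral bound. If $\Lambda+a<0$, then $\mathbf L+a$ has maximal regularity on unbounded intervals \cite{Dor,PS}. In other words, put
\[
\|Z\|_a=\|e^{at}Z\|_{L^q(I;\mathbf X_1)}+\|e^{at}Z_t\|_{L^q(I;\mathbf X_0)} .
\]
Then $Z_t=\mathbf LZ+\mathbf f$ has a unique solution with
\begin{equation}\label{MR}
\|Z\|_a\le C\|e^{at}\mathbf f\|_{L^q(I;\mathbf X_0)}+C\|Z(0)\|_{\mathbf Y}
\end{equation}
on $I=(0,\infty)$, for any prescribed $Z(0)\in\mathbf Y$. The same holds on $I=(-\infty,0)$, with no initial condition and without the last term. In both cases $\sup_Ie^{at}\|Z(t)\|_{\mathbf Y}\le C\|Z\|_a$.

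For $\re\lambda\ge0$, the operator $\lambda-\mathbf L$ is Fredholm of index zero. If $\lambda\ne0$, we eliminate $\varrho$ and obtain a strongly elliptic Dirichlet problem, to which the $L^q$-theory of \cite{ADN} applies. That theory also shows that the eigenfunctions of \eqref{lin} belong to $\mathbf X_1$. If $\lambda=0$, we obtain a compact perturbation of the Laplace equation for $\theta$ and the Stokes problem for $u$, with prescribed divergence and with pressure $\Theta\varrho-\ve\mu_0\dv u$; see \cite[Chapter IV]{Gal}.

Thus the spectrum of $\mathbf L$ in $\re\lambda\ge0$ consists of eigenvalues. Since the semigroup is analytic, $\Lambda<0$ under the first assumption of the proposition. Under the second, $\Lambda$ is positive and is the real part of an eigenvalue.

\emph{Step 2: Lagrangian coordinates.} Let $X=\mm{id}+\eta$ be the flow of $v$, starting from the identity at the left end of $I$. Put $J=\det\nabla X$, $A=(\nabla X)^{-\mm T}$ and $\nabla_A=A\nabla$, and define $\dv_A$, $\Delta_A$, $\mathcal L_A$ accordingly. Our unknown is
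\[
Z=(r,u,\theta)=\big(J\,(\rho-\br)\circ X,\ v\circ X,\ (\vartheta-\Theta)\circ X\big),\qquad\eta(t)=\int_{\inf I}^tu .
\]
With $\rho_L=\br(X)+r/J$, the equations \eqref{nsf} become
\[
\left\{\begin{array}{l}
r_t+J\dv_A(\br(X)u)=0,\\[1mm]
\rho_Lu_t+\nabla_A\big(\Theta(X)r/J+\rho_L\theta\big)+g(r/J)e_3=\ve\mathcal L_Au,\\[1mm]
c\rho_L(\theta_t+\beta u_3)+\rho_L(\Theta(X)+\theta)\dv_Au=\ve\kappa\Delta_A\theta+\ve\Phi(\nabla_Au).
\end{array}\right.
\]
By Piola's identity, $J\dv_A(\br(X)u)$ has mean zero. Since $q>5$, the space $W^{1,q}$ is an algebra and $W^{2-2/q,q}\subset W^{1,\infty}$. After division by $\rho_L$ and $c\rho_L$, the system therefore takes the form
\begin{equation}\label{abs}
Z_t=\mathbf LZ+\mathbf B(Z,\eta)Z .
\end{equation}
Here $\mathbf B$ is a Lipschitz map from a neighborhood of zero in $\mathbf Y\times(W^{2,q}\cap W_0^{1,q})$ to the bounded operators from $\mathbf X_1$ to $\mathbf X_0$, and $\mathbf B(0,0)=0$.

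If $\eta$ is small in $W^{2,q}\cap W^{1,q}_0$, then $X$ is a diffeomorphism of $\bar\Omega$. Composition with $X$ or $X^{-1}$ is uniformly bounded on $W^{\sigma,q}$ for $0\le\sigma\le2$. So small solutions of \eqref{abs} correspond to small strong solutions, with equivalent norms.

\emph{Step 3: stability.} Let $I=(0,\infty)$ and $0<a<-\Lambda$. By H\"older's inequality, $\sup_I\|\eta\|_{W^{2,q}}\le C\|Z\|_a$. Hence, for $Z,\tilde Z$ small,
\[
\big\|e^{at}\big(\mathbf B(Z,\eta)Z-\mathbf B(\tilde Z,\tilde\eta)\tilde Z\big)\big\|_{L^q(I;\mathbf X_0)}\le C(\|Z\|_a+\|\tilde Z\|_a)\|Z-\tilde Z\|_a .
\]
By \eqref{MR} and the contraction principle, small data generate a global solution with $\|Z\|_a\le C\|Z(0)\|_{\mathbf Y}$. This gives the exponential decay. Uniqueness follows from the same difference estimate on short time intervals.

\emph{Step 4: instability.} Let $I=(-\infty,0)$. Take an eigenvalue $\lambda$ with $\re\lambda=\Lambda$, and an eigenfunction $Z^0$. As noted at the end of Section \ref{sec:2}, $u^0_3\not\equiv0$, so we may assume $\re u^0_3\not\equiv0$. We seek a solution
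\[
Z=\delta_1\re(e^{\lambda t}Z^0)+Z^1,\qquad\|Z^1\|_{2a}\le\delta_1,\qquad a=-3\Lambda/4 .
\]
Such functions satisfy $\|Z\|_a\le C\delta_1$. On this interval we also have
\[
\|\eta(t)\|_{W^{2,q}}+\|Z(t)\|_{\mathbf Y}\le Ce^{-at}\|Z\|_a .
\]
Therefore the difference estimate of Step 3 holds with the weight $e^{2at}$ on its left-hand side. Since $\Lambda+2a<0$, we may apply \eqref{MR} with $2a$ in place of $a$. For a fixed small $\delta_1$, the contraction principle gives a solution with $\|Z^1\|_{2a}\le C\delta_1^2$.

In Eulerian variables, this is a strong solution on $(-\infty,0]$ with
\[
\|(\varrho,W)(t)\|_{\mathbf Y}\le Ce^{\Lambda t},\qquad m_0:=\|u_3(0)\|\ge c_0\delta_1-C\delta_1^2>0 .
\]
Its restriction to $[-T^\delta,0]$, translated in time, has the properties required for instability in the Hadamard sense.
\end{proof}

Theorem \ref{thm:2} follows from Propositions \ref{pro:conv} and \ref{pro:nl}. Theorem \ref{thm:1} follows from Theorem \ref{thm:2} and Propositions \ref{pro:stab} and \ref{pro:nl}. Finally, Theorem \ref{thm:3} follows from Propositions \ref{pro:above} and \ref{pro:nl}.

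\begin{thebibliography}{99}\small

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964) 35--92.

\bibitem{AN} P. Aye, T. Nishida, Heat convection of compressible fluid, in: Recent Developments in Domain Decomposition Methods and Flow Problems, Gakkotosho, Tokyo, 1998, 107--115.

\bibitem{Cha} S. Chandrasekhar, Hydrodynamic and Hydromagnetic Stability, Clarendon Press, Oxford, 1961.

\bibitem{CP} V. Coscia, M. Padula, Nonlinear energy stability in a compressible atmosphere, Geophys. Astrophys. Fluid Dyn. 54 (1990) 49--83.

\bibitem{DHP} R. Denk, M. Hieber, J. Pr\"uss, $\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type, Mem. Amer. Math. Soc. 166 (2003), no. 788.

\bibitem{DGLM} B. Desjardins, E. Grenier, P.-L. Lions, N. Masmoudi, Incompressible limit for solutions of the isentropic Navier--Stokes equations with Dirichlet boundary conditions, J. Math. Pures Appl. 78 (1999) 461--471.

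\bibitem{Dor} G. Dore, $L^p$ regularity for abstract differential equations, in: Lecture Notes in Math. 1540, Springer, 1993, 25--38.

\bibitem{DS} N. Dunford, J.T. Schwartz, Linear Operators, Part II, Interscience, New York, 1963.

\bibitem{FLS} E. Feireisl, Y. Lu, Y. Sun, Unconditional stability of equilibria in thermally driven compressible fluids, arXiv:2401.01494.

\bibitem{FS} E. Feireisl, A. \'Swierczewska-Gwiazda, The Rayleigh--B\'enard problem for compressible fluid flows, arXiv:2110.10198.

\bibitem{Gal} G.P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.

\bibitem{GMSW} D.O. Gough, D.R. Moore, E.A. Spiegel, N.O. Weiss, Convective instability in a compressible atmosphere II, Astrophys. J. 206 (1976) 536--542.

\bibitem{GP} G. Guidoboni, M. Padula, On the B\'enard problem, Progr. Nonlinear Differential Equations Appl. 61 (2005) 137--148.

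\bibitem{GH} Y. Guo, Y. Han, Critical Rayleigh number in Rayleigh--B\'enard convection, Quart. Appl. Math. 68 (2010) 149--160.

\bibitem{Jef} H. Jeffreys, The instability of a compressible fluid heated below, Proc. Cambridge Philos. Soc. 26 (1930) 170--172.

\bibitem{Jia} F. Jiang, Nonlinear thermal instability in compressible viscous flows without heat conductivity, arXiv:1403.5016.

\bibitem{Jon} C.A. Jones, Acoustic overstability in a polytropic atmosphere, Mon. Not. R. Astron. Soc. 176 (1976) 145--159.

\bibitem{Jos} D.D. Joseph, Nonlinear stability of the Boussinesq equations by the method of energy, Arch. Rational Mech. Anal. 22 (1966) 163--184.

\bibitem{KK} S. Kaniel, A. Kovetz, Schwarzschild's criterion for instability, Phys. Fluids 10 (1967) 1186--1193.

\bibitem{Leb} N.R. Lebovitz, On Schwarzschild's criterion for the stability of gaseous masses, Astrophys. J. 142 (1965) 229--242.

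\bibitem{MN} A. Matsumura, T. Nishida, Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids, Comm. Math. Phys. 89 (1983) 445--464.

\bibitem{NPT1} T. Nishida, M. Padula, Y. Teramoto, Heat convection of compressible viscous fluids I, J. Math. Fluid Mech. 15 (2013) 525--536.

\bibitem{NPT2} T. Nishida, M. Padula, Y. Teramoto, Heat convection of compressible viscous fluids II, J. Math. Fluid Mech. 15 (2013) 689--700.

\bibitem{Pad} M. Padula, Nonlinear energy stability for the compressible B\'enard problem, Boll. Un. Mat. Ital. B 5 (1986) 581--602.

\bibitem{PS} J. Pr\"uss, G. Simonett, Moving Interfaces and Quasilinear Parabolic Evolution Equations, Birkh\"auser, 2016.

\bibitem{Ros} S. Rosencrans, On Schwarzschild's criterion, SIAM J. Appl. Math. 17 (1969) 231--239.

\bibitem{Sch} K. Schwarzschild, \"Uber das Gleichgewicht der Sonnenatmosph\"are, Nachr. Kgl. Ges. Wiss. G\"ottingen Math.-Phys. Kl. (1906) 41--53.

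\bibitem{Sol} V.A. Solonnikov, Solvability of the initial-boundary-value problem for the equations of motion of a viscous compressible fluid, J. Soviet Math. 14 (1980) 1120--1133.

\bibitem{Sp64} E.A. Spiegel, The effect of radiative transfer on convective growth rates, Astrophys. J. 139 (1964) 959--974.

\bibitem{Sp65} E.A. Spiegel, Convective instability in a compressible atmosphere I, Astrophys. J. 141 (1965) 1068--1090.

\bibitem{TZ} S.-H. Tang, M. Zworski, From quasimodes to resonances, Math. Res. Lett. 5 (1998) 261--272.

\end{thebibliography}
\end{document}
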